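\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def \bE {\mathbb{E}}
\def \bP {\mathbb{P}}
\def \spo {\mathsf{Poi}}
\def \var {\mathsf{Var}}
\def \est {R_{\mathsf{EST}}}
\def \ach {R_{\mathsf{ACH}}}
\def \plu {R_{\mathsf{PLU}}}
\def \one {\mathbbm{1}}
\def \im {\mathrm{i}}

\begin{document}

\title{A Short Proof that Estimating the Bayes Error is Easier than Achieving It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao, Han, Fischer-Hwang and Weissman showed that in binary classification with one known class, the Bayes error can be estimated from $n$ samples as accurately as it can be achieved, or estimated by the plug-in rule, from $n\ln n$ samples. We give a short, self-contained proof of their whole theorem, including the estimation rates that they import from earlier work. Passing to square roots of probabilities replaces best polynomial approximation and moment matching by two explicit Fourier computations. The proof also removes the assumption on the alphabet size.
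\end{abstract}

\section{Introduction}

Imagine an engineer who knows the distribution of the readings of a healthy device, and who holds $n$ readings from a faulty one. She may be given any of three jobs:
\begin{enumerate}
\item report the smallest error probability with which one new reading can be classified as healthy or faulty;
\item build a classifier whose error probability is close to that value;
\item report the value by treating the histogram of her readings as the truth.
\end{enumerate}

How do the three jobs compare? The main theorem of Jiao, Han, Fischer-Hwang and Weissman~\cite[Thm.~2]{JHFW} says that the last two are equally hard, and that the first needs fewer samples by a logarithmic factor. Its proof has two layers. The classification rate is derived in~\cite{JHFW} through a Poisson model and several transfer lemmas. The two estimation rates are taken from~\cite{JHW}, where the optimal one rests on the theory of best polynomial approximation.

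The point of this paper is that both layers have short proofs. The classification and plug-in rates take a few lines each in the original sampling model. The optimal estimation rate becomes simple in the square-root scale. There a Poisson count can be converted \emph{exactly} into the absolute value of a Gaussian observation, and frequencies well above $\sqrt{\ln n}$ are invisible. One estimator and one pair of priors, all given by formulas, then handle large and small probabilities together.

\subsection{Background}

A label $Y$ is uniform on $\{0,1\}$, and a feature $X$ takes values in $\{1,\ldots,S\}$. The distribution $Q=(q_i)$ of $X$ given $Y=1$ is known. The distribution $R=(r_i)$ of $X$ given $Y=0$ is arbitrary and unknown. We observe $n$ i.i.d.\ samples from $R$, with empirical distribution $\hat R=(\hat r_i)$.

The Bayes classifier is $t^*(i)=\one(r_i\le q_i)$, and the Bayes error is
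\begin{align}\label{eq.U}
U(R)=\frac12\sum_i r_i\wedge q_i=\frac12-\frac12\sum_i(q_i-r_i)_+=\frac12-\frac14\|R-Q\|_1 .
\end{align}
Label $0$ at symbol $i$ contributes $q_i/2$ to the error probability, and label $1$ contributes $r_i/2$. Hence a classifier $t$ has regret
\begin{align}\label{eq.regret}
\ell(t;R)=\bP(t(X)\ne Y)-U(R)=\frac12\sum_i|r_i-q_i|\,\one(t(i)\neq t^*(i)).
\end{align}

\begin{definition}[The three risks]
With infima over estimators $\hat U$ and classifiers $\hat t$ built from the sample, let
\begin{align*}
\est=\inf_{\hat U}\sup_R\bE|\hat U-U(R)|,\qquad
\ach=\inf_{\hat t}\sup_R\bE\,\ell(\hat t;R),\qquad
\plu=\sup_R\bE|U(\hat R)-U(R)|.
\end{align*}
\end{definition}

We may clip estimators to $[0,\frac12]$. We may also let them use auxiliary randomness, since averaging it out does not increase the risk, by Jensen's inequality. The two classifiers studied in~\cite{JHFW} are
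\begin{align*}
t_{\mathsf{MLE}}(i)=\one(\hat r_i\le q_i),\qquad t_Q(i)=\one(\hat r_i\le q_i\text{ and }q_i\ge 1/n).
\end{align*}
All rates are expressed through the function
\begin{align}\label{eq.phi}
\phi(m)=\sum_{i=1}^S q_i\wedge\sqrt{\frac{q_i}{m}},\qquad\text{which satisfies}\quad \phi(m)\le\sqrt A\,\phi(Am)\ \text{ for } A\ge1.
\end{align}

\emph{Notation:} $a\wedge b$ and $a\vee b$ are the minimum and the maximum, and $a_+=a\vee0$. The relation $a\lesssim b$ means $a\le Cb$ with a universal constant $C$. The relation $a\asymp_\gamma b$ means that $a/b$ lies between two positive constants depending only on $\gamma$. Total variation distance is $\mathsf{TV}$, and $G$ is a standard normal variable.

\subsection{Main results}

\subsubsection{The three rates}

We prove the following form of~\cite[Thm.~2]{JHFW}.

\begin{theorem}\label{thm.main}
Let $n\ge2$ and $0<\gamma\le1$, and suppose that
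\begin{align}\label{eq.hyp}
\sum_{i=1}^S\sqrt{q_i}\wedge q_i\sqrt{n\ln n}\ \ge\ n^\gamma .
\end{align}
Then
\begin{align*}
\est\asymp_\gamma\phi(n\ln n),\qquad \ach\asymp_\gamma\phi(n),\qquad \plu\asymp_\gamma\phi(n).
\end{align*}
The classifier $t_Q$ attains the rate of $\ach$. The classifier $t_{\mathsf{MLE}}$ does not: along a sequence of instances satisfying \eqref{eq.hyp} with $\gamma=\frac14$ and $S\le n^2$, its worst-case regret is at least $\frac18$ while $\phi(n)\to0$.
\end{theorem}

\begin{remark}
The hypothesis in~\cite{JHFW} is $\ln S\lesssim\ln n\lesssim\ln(\sum_i\sqrt{q_i}\wedge q_i\sqrt{n\ln n})$. Its second half is \eqref{eq.hyp}, and its first half is not needed here. The counterexample for $t_{\mathsf{MLE}}$ in~\cite{JHFW} takes $Q$ to be a point mass, which violates \eqref{eq.hyp}. We give one that satisfies both halves.
\end{remark}

\subsubsection{Bounds for every $Q$}

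Theorem~\ref{thm.main} is a consequence of four bounds that do not require \eqref{eq.hyp}.

\begin{theorem}\label{thm.bounds}
Let $n,S\ge2$, and order the symbols so that $q_1\ge\cdots\ge q_S$. Put $d_i=q_i\wedge\sqrt{q_i/n}$ and $\phi_-(n)=\sum_{i\ge2}d_i$. Then:
\begin{enumerate}
\item[(a)] $\frac1{80}\phi_-(n)\le\ach\le\sup_R\bE\,\ell(t_Q;R)\le\phi(n)$;
\item[(b)] $\frac1{16}\phi_-(n)\le\plu\le\frac12\phi(n)$;
\item[(c)] $\est\le\frac32\phi(nT^2)+3e^{T^2}/\sqrt n$ for every $T>0$;
\item[(d)] $\est\gtrsim\phi(n\ln n)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Where the logarithm comes from]
As a function of $\theta=\sqrt{nr_i}$, the $i$-th term of \eqref{eq.U} has a corner of size $\sqrt{q_i/n}$. Resolving frequencies up to $T$ leaves a bias of order $\sqrt{q_i/n}/T$ and amplifies the noise by $e^{O(T^2)}$. Condition \eqref{eq.hyp} lets us afford $T$ of order $\sqrt{\ln n}$. Conversely, priors that oscillate at a large multiple of this frequency cannot be told apart, yet they feel the corner differently.
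\end{remark}

For uniform $Q$ we have $\phi(m)=1\wedge\sqrt{S/m}$ and $\phi_-(n)\ge\phi(n)/2$. Theorem~\ref{thm.bounds} with $T^2=\frac14\ln n$ therefore recovers the sample complexities in~\cite{JHFW}.

\begin{corollary}
For uniform $Q$, $\est\to0$ if and only if $S/(n\ln n)\to0$. Each of $\ach$ and $\plu$ tends to $0$ if and only if $S/n\to0$.
\end{corollary}

Section~\ref{sec.existing} compares our argument with earlier ones and credits its ingredients. Four lemmas are stated in Appendix~\ref{sec.lemmas}. The theorems are proved in Appendix~\ref{sec.proofs}, and the lemmas in Appendix~\ref{sec.lemmaproofs}.

\section{Existing results on classification and Bayes error estimation}\label{sec.existing}

\subsection{Classification}

The lower bound on $\ach$ in~\cite{JHFW} perturbs the coordinates of $Q$ independently. The perturbed vectors do not sum to one, so the argument needs a Poisson model, a concentration bound and two transfer lemmas. We perturb neighboring symbols in opposite directions and stay in the simplex. This is Assouad's method~\cite{Tsybakov} with the familiar paired perturbation, used for uniform $Q$ in~\cite{Paninski}. The upper bound in~\cite{JHFW} uses a splitting of binomial variables, negative association and an inverse moment bound. Chebyshev's inequality turns out to be enough.

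\subsection{Estimation of the Bayes error}

By \eqref{eq.U}, this is the problem of estimating an $L_1$ distance. The $S/\ln S$ sample complexity is due to Valiant and Valiant~\cite{VV}. The optimal and plug-in rates for each fixed $Q$ are due to Jiao, Han and Weissman~\cite{JHW}, under squared loss. Their estimator splits the sample, assigns each symbol to one of three regimes, and in the middle regime estimates a best polynomial approximation on an interval that depends on $q_i$. Their lower bound uses moment-matched priors, obtained by duality from polynomial approximation as in~\cite{CaiLow,WuYang}. Later work on related estimation and testing problems also relies on polynomial approximation~\cite{HaoOrlitsky,CJKL}. Our proof needs no sample splitting, no data-dependent regimes, no duality and no theorem about polynomial approximation.

Several of its ingredients are classical or borrowed.
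\begin{enumerate}
\item Lemma~\ref{lem.gauss} is the standard description of a noncentral chi-square law as a Poisson mixture~\cite[Ch.~29]{JKB}.
\item Estimating a nonsmooth function of a Gaussian mean through unbiased estimates of cosines is an idea of Lepski, Nemirovski and Spokoiny~\cite{LNS}. Lemma~\ref{lem.estimator} is a variant of it.
\item Perturbations with no low frequencies are a standard source of lower bounds in deconvolution~\cite{Fan}. Complex analysis has been applied to Poisson mixtures in~\cite{PW,TP}. The paper~\cite{TP} compares Poisson and Gaussian mixtures, though in the scale of the mean rather than its square root.
\item Normalizing a random vector of approximate probabilities appears in~\cite{WuYang}. Reductions that split symbols are common in distribution testing~\cite{DK}.
\end{enumerate}
Our contribution is to combine these tools in the square-root scale, which makes the case distinctions unnecessary. We are not aware of an earlier proof along these lines.

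\appendices

\section{Auxiliary Lemmas}\label{sec.lemmas}

The first lemma is the usual two-point bound. In it, $0/0$ is read as $0$.

\begin{lemma}\label{lem.test}
If $\sum_i(r_i'-r_i)^2/r_i\le\frac1{2n}$, then the two error probabilities of any test between $R$ and $R'$ based on $n$ samples add up to at least $\frac12$.
\end{lemma}

The next two lemmas produce the estimator.

\begin{lemma}\label{lem.gauss}
Let $K\sim\spo(\theta^2/2)$. Given $K$, let $W$ be chi-square with $2K+1$ degrees of freedom. Then $\sqrt W$ has the law of $|\theta+G|$.
\end{lemma}

\begin{lemma}\label{lem.estimator}
For $a,T>0$ there is an even function $h_{a,T}$ such that, for all real $\theta$,
\begin{align*}
\left|\bE\,h_{a,T}(\theta+G)-(a^2-\theta^2)_+\right|\le\frac{3a}{T},\qquad \sqrt{\var\,h_{a,T}(\theta+G)}\le4ae^{T^2}.
\end{align*}
\end{lemma}

The last lemma produces the priors.

\begin{lemma}\label{lem.priors}
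Define
\begin{align*}
w(u)=\frac3{2\pi}\left(\frac{\sin u}{u}\right)^4,\qquad w_0(u)=w(u)(1+\cos5u),\qquad w_1(u)=w(u)(1-\cos5u).
\end{align*}
\begin{enumerate}
\item[(i)] $w_0$ and $w_1$ are even probability densities on $\mathbb R$ with second moments at most $3$, and $\kappa:=\int|u|(w_1(u)-w_0(u))\,du>0$.
\item[(ii)] For $b\in\mathbb R$ and $0<\beta\le\frac12$, the mixtures $P_j=\int\spo((b+\beta u)^2)\,w_j(u)\,du$ satisfy $\mathsf{TV}(P_0,P_1)\le e^{-1/(8\beta^2)}$.
\end{enumerate}
\end{lemma}

\section{Proofs of main theorems}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.bounds}(a)}

\emph{Upper bound.} Let $\Delta=|r_i-q_i|$. By \eqref{eq.regret}, it suffices to show that $\Delta\,\bP(t_Q(i)\ne t^*(i))\le2d_i$.

If $q_i<1/n$, then $t_Q(i)=0$, and the left side is $(q_i-r_i)_+\le q_i=d_i$. If $q_i\ge1/n$, then $d_i=\sqrt{q_i/n}\ge1/n$, and we may assume $\Delta>d_i$. A mistake forces $|\hat r_i-r_i|\ge\Delta$, so Chebyshev's inequality gives
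\begin{align*}
\Delta\,\bP(t_Q(i)\ne t^*(i))\le\frac{r_i}{n\Delta}\le\frac{q_i}{n\Delta}+\frac1n\le2d_i .
\end{align*}

\emph{Lower bound.} For each $j\le S/2$ with $q_{2j}>0$, let $\delta_j=d_{2j}/5$ and draw an independent uniform sign $\tau_j$. Set
\begin{align*}
r_{2j-1}=q_{2j-1}-\tau_j\delta_j,\qquad r_{2j}=q_{2j}+\tau_j\delta_j,
\end{align*}
and let $r_i=q_i$ for the remaining symbols. Both displayed entries are at least $\frac45q_{2j}$, and $R$ is a distribution. If $R'$ is obtained by flipping $\tau_j$, then
\begin{align*}
\sum_i\frac{(r'_i-r_i)^2}{r_i}\le\frac{2(2\delta_j)^2}{\frac45q_{2j}}\le\frac{2}{5n}.
\end{align*}
The label $t^*(2j)$ flips with $\tau_j$. Applying Lemma~\ref{lem.test} with the other signs fixed, we see that any classifier mislabels $2j$ with probability at least $\frac14$. By \eqref{eq.regret} and $d_{2j}\ge d_{2j+1}$, its average regret is at least $\frac18\sum_j\delta_j\ge\phi_-(n)/80$. \qed

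\subsection{Proof of Theorem~\ref{thm.bounds}(b)}

\emph{Upper bound.} The error $|\hat r_i\wedge q_i-r_i\wedge q_i|$ is at most $q_i$. It is also at most $|\hat r_i-r_i|$ when $r_i\le q_i$, and it equals $(q_i-\hat r_i)_+\le\frac{q_i}{r_i}|\hat r_i-r_i|$ when $r_i>q_i$. Since $\bE|\hat r_i-r_i|\le\sqrt{r_i/n}$, its mean is at most $d_i$ in both cases. Now sum over $i$ in \eqref{eq.U}.

\emph{Lower bound.} Take $R=Q$, so that the risk is $\frac14\sum_i\bE|\hat r_i-q_i|$. For $i\ge2$ we have $q_i\le\frac12$, and we may assume $q_i>0$. The centered binomial $\xi=n(\hat r_i-q_i)$ has variance $v\ge nq_i/2$ and fourth moment at most $v+3v^2$. By H\"older's inequality,
\begin{align*}
\bE|\xi|\ge\frac{(\bE\xi^2)^{3/2}}{(\bE\xi^4)^{1/2}}\ge\frac{v}{\sqrt{1+3v}}\ge\frac{v\wedge\sqrt v}{2}\ge\frac{nd_i}{4}.
\end{align*}
Summing over $i\ge2$ gives $\plu\ge\phi_-(n)/16$. \qed

\subsection{Proof of Theorem~\ref{thm.bounds}(c)}

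Suppose first that we may take $M\sim\spo(n/2)$ samples. The counts $K_i\sim\spo(nr_i/2)$ are then independent. From them, generate independent variables $W_i$ as in Lemma~\ref{lem.gauss}, so that $\sqrt{W_i}$ has the law of $|\sqrt{nr_i}+G|$. With $a_i=\sqrt{nq_i}$, define
\begin{align*}
\hat U=\frac12-\frac1{2n}\sum_{i:\ q_i\ge1/(nT^2)}h_{a_i,T}\big(\sqrt{W_i}\big).
\end{align*}
Compare this with $U(R)=\frac12-\frac1{2n}\sum_i(a_i^2-nr_i)_+$. By Lemma~\ref{lem.estimator}, a symbol in the sum contributes at most $\frac32\sqrt{q_i/(nT^2)}$ to the bias. An omitted symbol contributes at most $q_i/2$. The total bias is thus at most $\frac32\phi(nT^2)$. By independence, the standard deviation is at most
\begin{align*}
\frac{4e^{T^2}}{2n}\Big(\sum_ia_i^2\Big)^{1/2}=\frac{2e^{T^2}}{\sqrt n}.
\end{align*}
With only $n$ samples, output $\hat U$ clipped to $[0,\frac12]$ if $M\le n$, and output $0$ otherwise. This adds at most $\frac12\bP(M>n)\le1/n$ to the risk, by Chebyshev's inequality. \qed

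\subsection{Proof of Theorem~\ref{thm.bounds}(d)}

Let $N=64\,n\ln n$ and $H(Q)=\sum_i\sqrt{q_i/N}$. The main step is to show that, for a universal constant $C$ and every $Q$ on $S\ge1$ symbols,
\begin{align}\label{eq.core}
\est\ge\frac\kappa4H(Q)-C\left(\frac SN+\frac1{\sqrt N}\right).
\end{align}
We then remove the two error terms.

\emph{Step 1: the priors separate the Bayes error.} Under prior $j\in\{0,1\}$, draw $u_1,\ldots,u_S$ i.i.d.\ from $w_j$, and put
\begin{align*}
x_i=\left(\sqrt{q_i}+\frac{u_i}{\sqrt N}\right)^2,\qquad s=\sum_ix_i,\qquad R=\frac xs .
\end{align*}
Then $x_i-q_i=2u_i\sqrt{q_i/N}+u_i^2/N$. The $u_i$ are independent and centered, with variance at most $3$. Hence
\begin{align*}
\bE_j\|R-x\|_1=\bE_j|s-1|\le\eta:=\frac4{\sqrt N}+\frac{3S}N .
\end{align*}
The same expansion shows that $\bE_j\|x-Q\|_1$ is within $3S/N\le\eta$ of $2H(Q)\,\bE_j|u_1|$. By \eqref{eq.U} and Lemma~\ref{lem.priors}(i),
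\begin{align}\label{eq.gap}
\bE_0U(R)-\bE_1U(R)\ge\frac\kappa2H(Q)-\eta .
\end{align}

\emph{Step 2: no estimator separates the priors.} Let $\hat U\in[0,\frac12]$ have worst-case risk $\epsilon$. Given $u$, draw $M\sim\spo(4ns)$ samples from $R$. Let $V$ be the value of $\hat U$ on the first $n$ of them, with $V=0$ if $M<n$. Then
\begin{align*}
\big|\bE[V\mid u]-U(R)\big|\le\epsilon+\tfrac12\bP(M<n\mid u).
\end{align*}
If $s\ge\frac12$, then $\bP(M<n\mid u)\le2^n\,\bE[2^{-M}\mid u]=2^ne^{-2ns}\le(2/e)^n$. For every $s$, this probability is therefore at most $(2/e)^n+2|s-1|$. Averaging over $u$ gives
\begin{align}\label{eq.bias}
|\bE_jV-\bE_jU(R)|\le\epsilon+\tfrac12(2/e)^n+\eta .
\end{align}

Given $u$, the counts of the $M$ samples are independent $\spo(4nx_i)$ variables. So under prior $j$ they are independent, and the $i$-th has the law $P_j$ of Lemma~\ref{lem.priors}(ii) with $b=2\sqrt{nq_i}$ and $\beta^2=4n/N=1/(16\ln n)$. The two laws of the count vector are thus within total variation distance $Sn^{-2}$. Given the counts, the sample is a uniformly random ordering under either prior. Hence $|\bE_0V-\bE_1V|\le Sn^{-2}$. Together with \eqref{eq.gap} and \eqref{eq.bias}, this yields
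\begin{align*}
\frac\kappa2H(Q)\le2\epsilon+3\eta+(2/e)^n+Sn^{-2}.
\end{align*}
Since $(2/e)^n\lesssim N^{-1/2}$ and $n^{-2}\lesssim1/N$, we have proved \eqref{eq.core}.

\emph{Step 3: merging rare symbols.} Let $B=1\vee(8C/\kappa)$. Make each symbol with $q_i\ge B^2/N$ a block by itself. Group the other symbols greedily into blocks of mass in $[B^2/N,2B^2/N)$, leaving at most one lighter block. Let $Q'=(q'_k)$ be the distribution of the $S'$ blocks.

Any distribution $R'$ on the blocks lifts to a distribution $R$ on the symbols: spread the mass of each block in proportion to $Q$, or uniformly if the block has no $Q$-mass. Then $\|R-Q\|_1=\|R'-Q'\|_1$, and samples from $R$ can be simulated from samples from $R'$. So $\est$ for $Q$ is at least $\est$ for $Q'$.

All blocks but at most one satisfy $\sqrt{q'_k/N}\ge B/N$, so $S'/N\le1/N+H(Q')/B$. Applying \eqref{eq.core} to $Q'$ gives
\begin{align*}
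\est\ge\frac\kappa8H(Q')-\frac{2C}{\sqrt N}.
\end{align*}
Each block contributes at most $2B\sqrt{q'_k/N}$ to $\phi(N)$. This is clear for a single symbol. Any other block contributes at most $q'_k$, and $q'_k<2B^2/N$. Thus $\phi(N)\le2BH(Q')$, and \eqref{eq.phi} gives
\begin{align}\label{eq.almost}
\phi(n\ln n)\le8\phi(N)\lesssim\est+n^{-1/2}.
\end{align}

\emph{Step 4: the parametric term.} Let $e_S$ be the point mass at $S$, and let $R_p=(1-p)Q+p\,e_S$. Then $U(R_p)=\frac12-\frac p2(1-q_S)$, where $q_S\le\frac12$. Take $R=R_{1/2}$ and $R'=R_{1/2+\delta}$ with $\delta=1/(4\sqrt n)$. Since $|r_i'-r_i|\le2\delta r_i$, Lemma~\ref{lem.test} applies.

The two Bayes errors differ by at least $\delta/4$. By Markov's inequality, rounding an estimator of risk $\epsilon$ to the nearer one gives a test with both error probabilities at most $8\epsilon/\delta$. Hence $\est\ge\delta/32$, which absorbs the last term of \eqref{eq.almost}. \qed

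\subsection{Proof of Theorem~\ref{thm.main}}

Order the symbols as in Theorem~\ref{thm.bounds}. The first term of the sum in \eqref{eq.hyp} is at most $1$, so $S\ge2$. The $i$-th term is at most $(1\vee\sqrt{\ln n})\sqrt n\,d_i\le2(\ln n)\sqrt n\,d_i$. Therefore
\begin{align*}
1+\gamma\ln n\le n^\gamma\le1+2(\ln n)\sqrt n\,\phi_-(n).
\end{align*}
It follows that $d_1\le n^{-1/2}\le2\phi_-(n)/\gamma$, and so $\phi(n)\le3\phi_-(n)/\gamma$. Parts (a) and (b) now give the claims about $\ach$, $t_Q$ and $\plu$.

Next, \eqref{eq.hyp} says that $\phi(n\ln n)\ge n^\gamma/\sqrt{n\ln n}$. Take $T^2=\frac\gamma2\ln n$. By \eqref{eq.phi} and $\gamma\ln n\le n^\gamma$,
\begin{align*}
\phi(nT^2)\le\sqrt{\frac2\gamma}\,\phi(n\ln n),\qquad
\frac{e^{T^2}}{\sqrt n}=\frac{n^{\gamma/2}\sqrt{\ln n}}{\sqrt{n\ln n}}\le\frac{\phi(n\ln n)}{\sqrt\gamma}.
\end{align*}
Parts (c) and (d) give the claim about $\est$.

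Finally, let $n=k^2$ with $k\ge2$, and let $S=k+n\le n^2$. Take $Q$ uniform on the first $k$ symbols and $R$ uniform on the other $n$. The sum in \eqref{eq.hyp} equals $n^{1/4}$, and $\phi(n)=n^{-1/4}$. Each of the last $n$ symbols is unseen with probability $(1-1/n)^n\ge\frac14$. In that event $t_{\mathsf{MLE}}$ labels it $1$, at a cost of $1/(2n)$. The expected regret is therefore at least $\frac18$. \qed

\section{Proofs of auxiliary lemmas}\label{sec.lemmaproofs}

\subsection{Proof of Lemma~\ref{lem.test}}

We use Pinsker's inequality $\mathsf{TV}\le\sqrt{D/2}$ and the bound $D\le\chi^2$, where $D$ is the Kullback--Leibler divergence in nats~\cite[Sec.~2.4]{Tsybakov}. Since $D$ is additive over samples, the two laws of the sample satisfy $\mathsf{TV}\le\sqrt{n\chi^2(R'\|R)/2}\le\frac12$. The error probabilities of any test add up to at least $1-\mathsf{TV}$. \qed

\subsection{Proof of Lemma~\ref{lem.gauss}}

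The Laplace transforms of $W$ and $(\theta+G)^2$ agree: for $\lambda\ge0$,
\begin{align*}
\bE e^{-\lambda W}=\bE(1+2\lambda)^{-K-1/2}=\frac1{\sqrt{1+2\lambda}}\exp\left(-\frac{\lambda\theta^2}{1+2\lambda}\right)=\bE e^{-\lambda(\theta+G)^2}. \tag*{\qedsymbol}
\end{align*}

\subsection{Proof of Lemma~\ref{lem.estimator}}

Let $f(y)=(a^2-y^2)_+$. Its cosine transform is
\begin{align*}
c(\omega)=\frac2\pi\int_0^af(y)\cos(\omega y)\,dy=\frac{4(\sin a\omega-a\omega\cos a\omega)}{\pi\omega^3}.
\end{align*}
This function is bounded, and $|c(\omega)|\le3a/\omega^2$. It is thus integrable, and Fourier inversion gives $f(y)=\int_0^\infty c(\omega)\cos(\omega y)\,d\omega$. Define
\begin{align*}
h_{a,T}(y)=f(y)+\int_0^Tc(\omega)\big(e^{\omega^2/2}-1\big)\cos(\omega y)\,d\omega .
\end{align*}
Since $\bE\cos(\omega(\theta+G))=e^{-\omega^2/2}\cos(\omega\theta)$, the frequencies below $T$ contribute no bias, and
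\begin{align*}
|\bE\,h_{a,T}(\theta+G)-f(\theta)|=\left|\int_T^\infty c(\omega)\big(1-e^{-\omega^2/2}\big)\cos(\omega\theta)\,d\omega\right|\le\frac{3a}T .
\end{align*}
The function $f$ is $2a$-Lipschitz, so $f(\theta+G)$ has standard deviation at most $2a$. Because $e^x-1\le xe^x$, the integral in $h_{a,T}$ is bounded in absolute value by $\frac32aTe^{T^2/2}\le\frac32ae^{T^2}$. Adding the two bounds gives the claim about the variance. \qed

\subsection{Proof of Lemma~\ref{lem.priors}}

(i) Let $\rho$ be the density of a sum of four independent uniform variables on $[-1,1]$. It is continuous, vanishes outside $(-4,4)$, has $\rho(0)=\frac13$, and has characteristic function $(\sin u/u)^4$. Fourier inversion gives
\begin{align*}
\int w(u)\cos(\omega u)\,du=3\rho(\omega).
\end{align*}
Taking $\omega=0$ and $\omega=5$ shows that $w_0$ and $w_1$ integrate to one. Their second moments are at most $\frac3\pi\int(\sin u/u)^2\,du=3$. Now insert $|u|=\frac2\pi\int_0^\infty(1-\cos\omega u)\,\omega^{-2}\,d\omega$ into the definition of $\kappa$. Fubini's theorem applies because $\int|u|w(u)\,du<\infty$, and it gives
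\begin{align*}
\kappa=-2\int|u|\,w(u)\cos(5u)\,du=\frac6\pi\int_1^9\frac{\rho(\omega-5)}{\omega^2}\,d\omega>0 .
\end{align*}

(ii) The Poisson probabilities $p_k(z)=e^{-z^2}z^{2k}/k!$ are entire functions of $z$, and
\begin{align}\label{eq.strip}
\sum_{k\ge0}|p_k(z)|=e^{|z|^2-\operatorname{Re}(z^2)}=e^{2(\operatorname{Im}z)^2}.
\end{align}
Since $w_0(u)-w_1(u)=2\operatorname{Re}(w(u)e^{5\im u})$ for real $u$,
\begin{align*}
\mathsf{TV}(P_0,P_1)\le\sum_{k\ge0}\left|\int_{\mathbb R}w(u)e^{5\im u}p_k(b+\beta u)\,du\right| .
\end{align*}
Each integrand is entire and is $O(|u|^{-4})$ in every horizontal strip, by \eqref{eq.strip}. By Cauchy's theorem we may move the integral to the line $\mathbb R+\im y$, where $y=1/(4\beta^2)\ge1$. On that line $|\sin(u+\im y)|^4\le e^{4y}$ and $|e^{5\im(u+\im y)}|=e^{-5y}$. Using \eqref{eq.strip} once more,
\begin{align*}
\mathsf{TV}(P_0,P_1)\le\frac3{2\pi}\,e^{-y+2\beta^2y^2}\int_{\mathbb R}\frac{du}{(u^2+y^2)^2}=\frac{3}{4y^3}\,e^{-1/(8\beta^2)}\le e^{-1/(8\beta^2)}. \tag*{\qedsymbol}
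\end{align*}

\begin{thebibliography}{99}

\bibitem{JHFW} J.~Jiao, Y.~Han, I.~Fischer-Hwang, and T.~Weissman, ``Estimating the fundamental limits is easier than achieving the fundamental limits,'' arXiv:1707.01203, 2017.

\bibitem{JHW} J.~Jiao, Y.~Han, and T.~Weissman, ``Minimax estimation of the $L_1$ distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, 2018; arXiv:1705.00807.

\bibitem{Tsybakov} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Paninski} L.~Paninski, ``A coincidence-based test for uniformity given very sparsely sampled discrete data,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.

\bibitem{VV} G.~Valiant and P.~Valiant, ``The power of linear estimators,'' in \emph{Proc. IEEE FOCS}, 2011.

\bibitem{CaiLow} T.~T. Cai and M.~G. Low, ``Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional,'' \emph{Ann. Statist.}, vol.~39, no.~2, 2011.

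\bibitem{WuYang} Y.~Wu and P.~Yang, ``Minimax rates of entropy estimation on large alphabets via best polynomial approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{HaoOrlitsky} Y.~Hao and A.~Orlitsky, ``Data amplification: Instance-optimal property estimation,'' arXiv:1903.01432, 2019.

\bibitem{CJKL} C.~L. Canonne, A.~Jain, G.~Kamath, and J.~Li, ``The price of tolerance in distribution testing,'' arXiv:2106.13414, 2021.

\bibitem{JKB} N.~L. Johnson, S.~Kotz, and N.~Balakrishnan, \emph{Continuous Univariate Distributions}, vol.~2, 2nd~ed. Wiley, 1995.

\bibitem{LNS} O.~Lepski, A.~Nemirovski, and V.~Spokoiny, ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probab. Theory Related Fields}, vol.~113, no.~2, 1999.

\bibitem{Fan} J.~Fan, ``On the optimal rates of convergence for nonparametric deconvolution problems,'' \emph{Ann. Statist.}, vol.~19, no.~3, 1991.

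\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens,'' arXiv:1902.05616, 2019.

\bibitem{TP} A.~Teh and Y.~Polyanskiy, ``Comparing Poisson and Gaussian channels,'' arXiv:2306.16735, 2023.

\bibitem{DK} I.~Diakonikolas and D.~M. Kane, ``A new approach for testing properties of discrete distributions,'' in \emph{Proc. IEEE FOCS}, 2016.

\end{thebibliography}

\end{document}
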